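\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\CP}{\mathcal{C}(P)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\e}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\Gi}{\Gamma_{\mathrm{inv}}}
\newcommand{\Ptr}{P_{\mathrm{tr}}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Quantum Gauge Bundles]{Quantum Gauge Bundles and\\ Pairs of Classical Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of {\DJ}ur{\dj}evi\'c's theorem on the gauge theory of quantum principal bundles over smooth manifolds. Differential forms on the quantum gauge bundle are described as functions of two classical frames. The coproduct and the action on the principal bundle are then both obtained by inserting a third frame, and gauge transformations by substituting one frame for another. Gauge invariance of the lagrangian is deduced from linearity over the base.
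\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to give a simpler proof of the main result of {\DJ}ur{\dj}evi\'c's paper \cite{D2} on gauge theories with a quantum structure group. The setting is his theory of locally trivial quantum principal bundles over a compact smooth manifold $M$ \cite{D1}.

Let $P$ be such a bundle, and let $P_{cl}$ be the ordinary principal bundle formed by its points. The main result of \cite{D2} is not stated there as a single theorem. It occupies Section 3 and the second half of Section 4, and consists of four assertions.
\begin{enumerate}
\item[(A)] The quantum gauge bundle $\CP$ is a bundle of quantum groups over $M$, and it acts on $P$.
\item[(B)] These structures extend uniquely to differential forms.
\item[(C)] Gauge transformations of $P$, sections of $\CP$ and gauge transformations of $P_{cl}$ correspond to each other, compatibly with the group laws. The points of $\CP$ form the gauge bundle of $P_{cl}$.
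\item[(D)] The Yang--Mills lagrangian is invariant under gauge transformations, and also under the action of $\CP$.
\end{enumerate}
We prove all four, for every admissible bicovariant *-calculus on the structure group. No statement of \cite{D2} is assumed.

Section 2 fixes the notation and introduces \emph{frames}, which are the local sections of $P_{cl}$. The lemma on frames is a form of the structure theorem of \cite{D1} (see also \cite{BK}), and we include its proof.

Section 3 contains (A)--(C). In \cite{D2} the gauge bundle is described in one trivialization at a time. A cocycle and four diagrams are checked for functions, the construction is repeated for forms, and gauge transformations are then compared through their local expressions. We use two \emph{independent} frames instead. A single formula then gives the coproduct of $\CP$, its action on $P$ and the action of the structure group, in all degrees. The correspondences in (C) become substitutions of frames.

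The idea of working with pairs is that of Ehresmann's gauge groupoid \cite{M}. The device of one coproduct linking several objects is taken from the cogroupoids of Bichon and Grunspan \cite{Bi}. The closest alternative approach goes through Hopf--Galois theory. Schauenburg \cite{S} attaches a Hopf algebra to a Galois extension, Han and Landi \cite{HL} identify bisections of the associated bialgebroid with gauge transformations, and a related gauge coalgebra appears in \cite{D3}. That approach applies to more general bundles, but it needs the translation map and faithful flatness. Here neither is used, and the involution and the differential require no separate construction.

Section 4 contains (D). The lagrangian is a form on $M$, and both kinds of symmetry fix such forms, so no transformation law has to be computed. Section 5 comments on the scope of the argument.

\section{Mathematical Background}

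Homomorphisms are unital, and tensor products are algebraic and graded. A \emph{morphism} is a homomorphism of graded-differential *-algebras. For $U\subseteq M$ open, $S(U)$, $S_c(U)$ and $\Omega(U)$ denote complex smooth functions, those of compact support, and differential forms. The symbol $\otimes_U$ is the tensor product over $\Omega(U)$, or over $S(U)$ in degree zero.

Let $G$ be a compact matrix quantum group \cite{W1}, with Hopf *-algebra $(\A,\phi,\e,\ka)$ and $\phi(a)=a^{(1)}\otimes a^{(2)}$. The *-characters of $\A$ form a compact Lie group $G_{cl}$. Let $K(U)$ be the group of smooth maps $U\to G_{cl}$. Equivalently, this is the group of *-homomorphisms $\A\to S(U)$ under convolution.

Let $\Gamma$ be a bicovariant *-calculus over $G$ \cite{W2}. Then $\Gamma\cong\A\otimes\Gi$ as a left module. The map $\pi(a)=\ka(a^{(1)})da^{(2)}$ sends $\A$ onto $\Gi$, and its kernel is $\mathbb{C}1+\R$ for a right ideal $\R\subseteq\ker\e$. Our only assumption is that
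\begin{equation}\label{adm}
X(\R)=0
\end{equation}
for every linear functional $X$ with $X(ab)=\e(a)X(b)+\e(b)X(a)$. Admissible calculi, including the minimal one used in \cite{D2}, satisfy $(X\otimes\id)\ad(\R)=0$, where $\ad(a)=a^{(2)}\otimes\ka(a^{(1)})a^{(3)}$. Applying $\e$ to this gives \eqref{adm}.

Let $H=\Gamma^\wedge$ be the universal differential envelope of $\Gamma$. We use two standard facts about it (\cite[Appendix B]{D1}, \cite[Proposition 3.1]{MO}). First, $H$ is generated by $\A$ as a differential algebra, and a homomorphism $k$ from $\A$ to the degree zero part of a differential algebra extends to $H$ whenever $a\,db\mapsto k(a)\,dk(b)$ is well defined on $\Gamma$. Secondly, $\phi,\e,\ka$ extend to make $H$ a graded-differential Hopf *-algebra. We keep the same letters for the extensions. Thus
$$H_U=\Omega(U)\otimes H$$
is a graded-differential Hopf *-algebra over its graded-central subalgebra $\Omega(U)$.

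\begin{lem}\label{lem:T}
(i) Each $k\in K(U)$ extends uniquely to an $\Omega(U)$-linear morphism $k\colon H_U\to\Omega(U)$.

(ii) The morphisms $T_{k,l}=(k\otimes\id\otimes l^{-1})(\phi\otimes\id)\phi$ define a right action of $K(U)\times K(U)$ on $H_U$, and
\begin{equation}\label{T}
(T_{k,l}\otimes T_{l,m})\phi=\phi T_{k,m},\qquad
\e T_{k,k}=\e,\qquad \ka T_{k,l}=T_{l,k}\ka .
\end{equation}
\end{lem}

\begin{proof}
(i) The map $\partial(a)=k^{-1}(a^{(1)})\,dk(a^{(2)})$ satisfies $\partial(ab)=\e(a)\partial(b)+\e(b)\partial(a)$. Contracting with tangent vectors and using \eqref{adm}, we see that $\partial$ vanishes on $\ker\pi$. So $a\pi(b)\mapsto k(a)\partial(b)$ is well defined on $\Gamma$. It sends $a\,db=ab^{(1)}\pi(b^{(2)})$ to $k(a)\,dk(b)$, and hence $k$ extends. The extension is unique and *-preserving because $\A$ generates $H$.

(ii) Write $\ast$ for convolution. By uniqueness, the extension of $kl$ is $k\ast l$. For every degree-preserving $\Omega(U)$-linear map $x$ from $H_U$ to an $\Omega(U)$-algebra we have
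$$xT_{k,l}=k\ast x\ast l^{-1}.$$
Taking $x=T_{k',l'}$ gives $T_{k',l'}T_{k,l}=T_{kk',ll'}$, and taking $x=\e$ gives $\e T_{k,k}=\e$. Taking $x=\ka$ shows that $\ka T_{k,l}$ is the convolution inverse of the homomorphism $T_{l,k}$, and that inverse is $T_{l,k}\ka$. Finally, $\phi=x\ast y$ for the two inclusions $x,y\colon H_U\to H_U\otimes_UH_U$. So the first identity reads
\[(k\ast x\ast l^{-1})\ast(l\ast y\ast m^{-1})=k\ast(x\ast y)\ast m^{-1}.\qedhere\]
\end{proof}

A \emph{quantum principal $G$-bundle} $P$ over $M$ consists of a *-algebra $\B$ and *-homomorphisms $S(M)\to\B$ and $F\colon\B\to\B\otimes\A$, subject to local triviality. This means that $M$ is covered by open sets $U$ carrying $S(M)$-linear *-homomorphisms $\pi_U\colon\B\to S(U)\otimes\A$ such that
$$(\pi_U\otimes\id)F=(\id\otimes\phi)\pi_U,\qquad \pi_U(\B)\supseteq S_c(U)\otimes\A,$$
and $\pi_U$ is injective on $S_c(U)\B$. A partition of unity shows that the $\pi_U$ are jointly injective. Hence $S(M)$ is central and $F$ is an $S(M)$-linear coaction.

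A \emph{frame} of $P$ over an open set $U$ is an $S(M)$-linear *-homomorphism $s\colon\B\to S(U)$. For $k\in K(U)$ and $b\in\B$ put
$$sk=(s\otimes k)F,\qquad b(s)=(s\otimes\id)F(b)\in S(U)\otimes\A ,$$
where in the first formula the two factors are multiplied. Then $sk$ is a frame, and
\begin{equation}\label{bs}
\e\, b(s)=s(b),\qquad b(sk)=T_{k,1}b(s).
\end{equation}
Each trivialization gives a frame $s_U=\e\pi_U$, for which $b(s_U)=\pi_U(b)$.

\begin{lem}\label{lem:fr}
The *-characters of $\B$ form a principal $G_{cl}$-bundle $P_{cl}$ over $M$, whose smooth local sections are the frames. In particular, any two frames over $U$ differ by a unique element of $K(U)$.
\end{lem}

\begin{proof}
A *-character $p$ restricts on $S(M)$ to evaluation at some point $x$. Take a trivialization around $x$, and let $\pi_x\colon\B\to\A$ be the value of $\pi_U$ at $x$. This map is onto. Suppose $\pi_x(b)=0$, so that $\pi_U(b)=\sum\varphi_i\otimes a_i$ with $\varphi_i(x)=0$. Choose $\chi\in S_c(U)$ with $\chi(x)=1$, and $b_i$ with $\pi_U(b_i)=\chi\otimes a_i$. Injectivity on $S_c(U)\B$ gives $\chi^2b=\sum(\chi\varphi_i)b_i$, and so $p(b)=0$. Thus $p=k_x\pi_x=s_U(x)k_x$ for a unique $k_x\in G_{cl}$.

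If $p$ runs through the values of a frame $t$, then $k_x$ is smooth in $x$. Indeed, $k_x(a)=t(b)(x)$ wherever $\pi_U(b)=1\otimes a$. So the frames are exactly the sections which are locally of the form $s_Uk$ with $k$ smooth. In particular the charts $(x,k)\mapsto s_U(x)k$ are smoothly compatible.
\end{proof}

\section{Quantum Gauge Bundles}

\subsection{The Classical Picture}

Suppose for the moment that $G$ is an ordinary group. Given points $s\in P_x$ and $t\in P'_x$ of two principal bundles, an isomorphism $P'_x\to P_x$ is described by the element $g\in G$ for which $t\mapsto sg$. The isomorphism described by $g$ relative to $(sk,tl)$ is described by $kgl^{-1}$ relative to $(s,t)$. To compose two isomorphisms, one chooses any point of the middle bundle and multiplies the two group elements. In this description only $g$ has to become quantum. The frames can stay classical.

\subsection{Functions of Two Frames}

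\begin{defn}
Let $P,P'$ be quantum principal $G$-bundles over $M$. An element of $\W(P,P')$ is a rule $w$ assigning an element $w(s,t)\in H_U$ to each pair of frames $s$ of $P$ and $t$ of $P'$ over a common open set $U$. The rule must be compatible with restriction and satisfy
\begin{equation}\label{law}
w(sk,tl)=T_{k,l}\,w(s,t).
\end{equation}
\end{defn}

Since the $T_{k,l}$ are $\Omega(U)$-linear morphisms, $\W(P,P')$ is a graded-differential *-algebra under pointwise operations. It contains $\Omega(M)$ through the map $j_M(\alpha)(s,t)=\alpha|_U\otimes1$.

By Lemma~\ref{lem:fr}, the value at one pair of frames over $U$ determines the values at all pairs over subsets of $U$. Because $T$ is an action, giving $w$ is the same as giving its values at chosen frames over a finite cover, related by \eqref{law} on overlaps. In particular, once $(s,t)$ over $U$ is fixed, each compactly supported $h\in H_U$ has an \emph{extension by zero} $[h]\in\W(P,P')$. Let $\chi,\eta\in S_c(U)$, with $\eta=1$ near $\supp\chi$. Then
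\begin{equation}\label{loc}
w(s,t)=\sum\alpha_i\otimes v_i\quad\Longrightarrow\quad
\chi w=\sum(\chi\alpha_i)[\eta\otimes v_i].
\end{equation}
For $v=a_0\,da_1\cdots da_r$ we also have $\chi[\eta\otimes v]=\chi[\eta a_0]\,d[\eta a_1]\cdots d[\eta a_r]$. Since $S(M)$ generates $\Omega(M)$, a partition of unity shows that $\W(P,P')$ is generated, as a differential algebra, by its degree zero part.

Three cases are needed. Let $\Ptr$ be the trivial bundle $S(M)\otimes\A$, with its global frame $e=\id\otimes\e$.

\smallskip
(1) Evaluation at $(e,e)$ gives $\W(\Ptr,\Ptr)=\Omega(M)\otimes H$.

(2) Write $w(s)=w(s,e)$ for $w\in\W(P,\Ptr)$. By \eqref{bs}, $\B$ embeds in the degree zero part of $\W(P,\Ptr)$. The embedding is onto by \eqref{loc}, because $\pi_U(\B)\supseteq S_c(U)\otimes\A$. The maps $T_{k,1}$ are the differential extensions of the transition maps of $P$. Hence $\W(P,\Ptr)$ is the calculus $\Omega(P)$ of \cite{D1,D2}.

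(3) Put $\Omega(\CP)=\W(P,P)$, and let $\D$ be its degree zero part. If $s_U=s_Vg_{VU}$, then $q(s_V,s_V)$ is carried to $q(s_U,s_U)$ by $T_{g_{VU},g_{VU}}$. On $\A$ this map is
$$a\longmapsto g_{UV}\bigl(\ka(a^{(1)})a^{(3)}\bigr)\otimes a^{(2)},$$
which is the gluing map $\xi_{UV}$ of \cite{D2}. So $\D$ and $\Omega(\CP)$ are the quantum gauge bundle and its calculus as defined there, with trivializations $q\mapsto q(s_U,s_U)$. They are independent of the trivialization system, since our definition involves none.
\smallskip

Tensor products are described in the same way. Let $\W_j=\W(P_{j-1},P_j)$ for $1\le j\le n$. For frames $\bs=(s_0,\dots,s_n)$ over $U$ set
$$(w_1\otimes\dots\otimes w_n)(\bs)=w_1(s_0,s_1)\otimes_U\dots\otimes_Uw_n(s_{n-1},s_n).$$

\begin{lem}\label{lem:ten}
Evaluation identifies $\W_1\otimes_M\dots\otimes_M\W_n$ with the algebra of all rules $Z(\bs)\in\Omega(U)\otimes H^{\otimes n}$ which are compatible with restriction and satisfy
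$$Z(s_0k_0,\dots,s_nk_n)=(T_{k_0,k_1}\otimes\dots\otimes T_{k_{n-1},k_n})Z(\bs).$$
\end{lem}

\begin{proof}
Fix $\bs$ over $U$, take $\chi,\eta$ as in \eqref{loc}, and define
$$\sigma(\alpha\otimes v_1\otimes\dots\otimes v_n)=\chi\alpha\,[\eta\otimes v_1]\otimes\dots\otimes[\eta\otimes v_n].$$
The tensor $\sigma(Z(\bs))$ evaluates to $\chi Z$, because the two rules agree at $\bs$ and vanish off $\supp\chi$. Conversely, $\sigma(z(\bs))=\chi z$ for every tensor $z$. Indeed, both sides are $\Omega(M)$-linear in $z$ and depend only on $\chi z$. By \eqref{loc} it therefore suffices to take $z=[\eta\otimes v_1]\otimes\dots\otimes[\eta\otimes v_n]$, where the equality is $\chi\eta^n=\chi$. Summing over a partition of unity gives the inverse of evaluation.
\end{proof}

We can now write down all the structure maps:
\begin{equation}\label{maps}
\begin{aligned}
\Delta&\colon\W(P,P'')\to\W(P,P')\otimes_M\W(P',P''),&(\Delta w)(s,t,r)&=\phi\,w(s,r),\\
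\e_M&\colon\W(P,P)\to\Omega(M),&(\e_Mw)|_U&=\e\,w(s,s),\\
\ka_M&\colon\W(P,P)\to\W(P,P),&(\ka_Mw)(t,s)&=\ka\,w(s,t).
\end{aligned}
\end{equation}
By Lemma~\ref{lem:ten}, the three identities \eqref{T} say precisely that these three maps are well defined. For the triples $(P,P,P)$, $(P,P,\Ptr)$ and $(P,\Ptr,\Ptr)$, the map $\Delta$ becomes respectively
\begin{align*}
\phi_M&\colon\Omega(\CP)\to\Omega(\CP)\otimes_M\Omega(\CP),\\
\beta_M&\colon\Omega(P)\to\Omega(\CP)\otimes_M\Omega(P),\\
\hF&\colon\Omega(P)\to\Omega(P)\otimes H.
\end{align*}
The last of these extends $F$. The following proposition is (A) in degree zero, and (B) in general.

\begin{pro}\label{pro:hopf}
(i) The maps $\phi_M,\beta_M,\e_M,\ka_M$ are the unique maps given in each trivialization by $\phi,\phi,\e,\ka$. They are $\Omega(M)$-linear, and the first three are morphisms. The map $\ka_M$ is graded-antimultiplicative, commutes with $d$, and satisfies $\ka_M(\ka_M(w^*)^*)=w$. Each of these maps, and also $j_M$, is the only differential (anti)multiplicative extension of its degree zero part.

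(ii) Let $\mu$ be the product of $\Omega(\CP)$. Then
\begin{gather*}
(\phi_M\otimes\id)\phi_M=(\id\otimes\phi_M)\phi_M,\qquad
(\phi_M\otimes\id)\beta_M=(\id\otimes\beta_M)\beta_M,\\
(\beta_M\otimes\id)\hF=(\id\otimes\hF)\beta_M,\\
(\e_M\otimes\id)\phi_M=(\id\otimes\e_M)\phi_M=\id,\qquad(\e_M\otimes\id)\beta_M=\id,\\
\mu(\ka_M\otimes\id)\phi_M=\mu(\id\otimes\ka_M)\phi_M=j_M\e_M .
\end{gather*}
\end{pro}

\begin{proof}
(i) The algebraic properties are inherited from $H_U$ through \eqref{maps}. The first uniqueness statement holds because elements are determined by their values at the frames $s_U$. The second holds because the algebras are generated in degree zero.

(ii) At frames $(s_0,\dots,s_3)$, the elements $(\Delta\otimes\id)\Delta w$ and $(\id\otimes\Delta)\Delta w$ both have the value $(\phi\otimes\id)\phi\,w(s_0,s_3)$. This gives the first three identities. When all frames of $P$ are taken equal, the remaining ones become the counit and antipode axioms of $H_U$.
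\end{proof}

\subsection{Gauge Transformations}

A \emph{gauge transformation} of $P$ is an $S(M)$-linear *-automorphism $\gamma$ of $\B$ with $F\gamma=(\gamma\otimes\id)F$. A \emph{section} of $\CP$ is an $S(M)$-linear *-homomorphism $f\colon\D\to S(M)$.

A gauge transformation $\tau$ of $P_{cl}$ is the same as a map $s\mapsto\tau s$ on frames which commutes with restriction and satisfies $\tau(sk)=(\tau s)k$. Such a map is automatically invertible. For $w\in\Omega(P)$ and $q\in\Omega(\CP)$ define
\begin{equation}\label{subst}
(\gamma_\tau w)(s)=w(\tau s),\qquad f_\tau(q)|_U=\e\,q(\tau s,s).
\end{equation}
The second expression is independent of $s$, since $\e T_{k,k}=\e$. Both maps are $\Omega(M)$-linear morphisms, and are therefore the unique differential extensions of their degree zero parts. Moreover $\gamma_\tau$ commutes with $\hF$. The next proposition is (C).

\begin{pro}\label{pro:gauge}
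(i) The map $\tau\mapsto\gamma_\tau$ is a bijection between the gauge transformations of $P_{cl}$ and those of $P$. The formula $\gamma_{cl}(p)=p\circ\gamma^{-1}$ defines an isomorphism between the two gauge groups.

(ii) The formula $\gamma=(f\otimes\id)\beta_M$ is a bijection between sections of $\CP$ and gauge transformations of $P$. If $f,f'$ correspond to $\gamma,\gamma'$, then
$$\e_M\leftrightarrow\id,\qquad f\ka_M\leftrightarrow\gamma^{-1},\qquad(f'\otimes f)\phi_M\leftrightarrow\gamma\gamma'.$$
The same correspondences hold for the extensions to differential forms.

(iii) The *-characters of $\D$ form the ordinary gauge bundle $\mathcal{C}(P_{cl})$. Under this identification, $f$ is the section which classically represents the transformation $p\mapsto p\circ\gamma$.
\end{pro}

\begin{proof}
(i) Let $\gamma$ be any $S(M)$-linear *-endomorphism of $\B$ commuting with $F$. Then $\tau s=s\circ\gamma$ defines a gauge transformation of $P_{cl}$, and
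$$(\gamma b)(s)=(s\otimes\id)F(\gamma b)=(\tau s\otimes\id)F(b)=b(\tau s).$$
So $\gamma=\gamma_\tau$. Conversely, $s\circ\gamma_\tau=\tau s$ by \eqref{bs}. Finally, $\gamma_\tau\gamma_{\tau'}=\gamma_{\tau'\tau}$ and $(\gamma_\tau)_{cl}=\tau^{-1}$.

(ii) Evaluate $\beta_Mw$ at $(\tau s,s,e)$, then $\phi_Mq$ at $(\tau'\tau s,\tau s,s)$, and $\ka_Mq$ at $(\tau s,s)$. Applying counits gives, in all degrees,
$$(f_\tau\otimes\id)\beta_M=\gamma_\tau,\qquad(f_{\tau'}\otimes f_\tau)\phi_M=f_{\tau'\tau},\qquad f_\tau\ka_M=f_{\tau^{-1}}.$$
Also $f_{\id}=\e_M$. It remains to show that every section $f$ is some $f_\tau$.

By Proposition~\ref{pro:hopf}, $\gamma=(f\otimes\id)\beta_M$ is an $S(M)$-linear *-endomorphism commuting with $F$. By the proof of (i) it equals some $\gamma_\tau$. So it suffices to recover $f$ from $\gamma$. Let $q\in\D$, let $s$ be a frame over $U$, and let $\chi\in S_c(U)$. Choose $b\in\B$ with $b(s)=q(s,s)$ on $\supp\chi$, and regard $\chi s$ as a map $\B\to S(M)$. Then $(\id\otimes\chi s)\beta_M(b)=\chi q$, as one sees by evaluating at $(s,s)$. Hence $\chi f(q)=\chi s(\gamma b)$, which determines $f$.

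(iii) A *-character $p$ of $\D$ lies over some point $x$. Let $s$ be a frame around $x$. By \eqref{loc}, $p$ factors through the surjection $q\mapsto q(s,s)(x)\in\A$. It is therefore given by a unique $k\in G_{cl}$, and every $k$ occurs. By \eqref{law}, replacing $s$ by $sl$ replaces $k$ by $l(x)^{-1}k\,l(x)$. This is the definition of $\mathcal{C}(P_{cl})$. If $\tau s=sk$, then $f_\tau(q)=\e T_{k,1}q(s,s)=k\bigl(q(s,s)\bigr)$, which proves the last statement.
\end{proof}

\section{Gauge Fields}

Let $\varpi\colon\Gi\to\Gi\otimes\A$ be the adjoint action. It is *-preserving, and $\phi(\vartheta)=\varpi(\vartheta)+1\otimes\vartheta$ for $\vartheta\in\Gi$. A \emph{connection} is a hermitian linear map $\omega\colon\Gi\to\Omega^1(P)$ such that
\begin{equation}\label{con}
\hF\omega(\vartheta)=(\omega\otimes\id)\varpi(\vartheta)+1\otimes\vartheta .
\end{equation}
This is equivalent to the local form $\omega(\vartheta)(s)=(A\otimes\id)\varpi(\vartheta)+1\otimes\vartheta$ used in \cite{D2}: apply $\e\otimes\id$ in one direction and $\phi$ in the other. Gauge transformations preserve connections, since they commute with $\hF$ and $*$.

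Fix an embedded differential. We only use that this is a map $\delta\colon\Gi\to\Gi\otimes\Gi$ which intertwines the adjoint actions and whose composition with the product is $d$. For maps $x,y$ from $\Gi$ to an algebra, let $\langle x,y\rangle$ be $(x\otimes y)\delta$ followed by the product. The \emph{curvature} is $R_\omega=d\omega-\langle\omega,\omega\rangle$. Its tensoriality is known from \cite{D1}, and the proof is short.

\begin{lem}\label{lem:R}
We have $\hF R_\omega=(R_\omega\otimes\id)\varpi$.
\end{lem}

\begin{proof}
Insert \eqref{con} in $\hF R_\omega=d\hF\omega-\langle\hF\omega,\hF\omega\rangle$ and sort the terms by their degree in $H$. The part of degree zero is $(R_\omega\otimes\id)\varpi$, because $\delta$ is an intertwiner. Let $\iota\colon\Gi\to H$ be the inclusion, so that $R_\iota=0$. The part of degree two is $1\otimes R_\iota=0$. The part of degree one is $(\omega\otimes\id)C$, for a map $C\colon\Gi\to\Gi\otimes\Gamma$ which does not depend on $\omega$. Since $\iota$ satisfies \eqref{con} with $\phi$ in place of $\hF$, the same expansion applied to $\phi R_\iota=0$ gives $C=0$.
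\end{proof}

Now let $M$ be oriented and pseudo-Riemannian. In any of the algebras of Lemma~\ref{lem:ten}, call an element \emph{horizontal} if it is a sum of products $\alpha b$, with $\alpha\in\Omega(M)$ and $b$ of degree zero. Define the Hodge operator on such elements by $\star(\alpha b)=(\star\alpha)b$. This is well defined, because on the values at frames it acts as $\star\otimes\id$. Every $\Omega(M)$-linear morphism commutes with it. By Lemma~\ref{lem:R},
$$R_\omega(\vartheta)(s)=(\e\otimes\id)\phi\,R_\omega(\vartheta)(s)\in\Omega(U)\otimes\A,$$
so $R_\omega(\vartheta)$ is horizontal by \eqref{loc}.

Give $\Gi$ a $\varpi$-invariant scalar product. For a finite-dimensional invariant subspace $V$ with orthonormal basis $e_i$, put
$$L_V(\omega)=\sum_iR_\omega(e_i)\star R_\omega(e_i^*).$$
If $\Gi$ is finite-dimensional, the lagrangian of \cite{D2} is $L_{\Gi}$. Otherwise $\Gi$ is an orthogonal sum of such subspaces $V$, and the lagrangian is $\sum_VL_V$, on those connections for which the series converges. Thus (D) follows from the next proposition, which holds term by term.

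\begin{pro}\label{pro:L}
The element $L_V(\omega)$ is a form of top degree on $M$. For every gauge transformation $\gamma$,
$$L_V(\gamma\omega)=L_V(\omega),\qquad L_V(\beta_M\omega)=1\otimes L_V(\omega).$$
\end{pro}

\begin{proof}
Write $\varpi(e_i)=\sum_je_j\otimes c_{ji}$. The matrix $c$ is invertible, with inverse $\ka(c)$, and invariance of the scalar product says that $c^*c=1$. Hence $cc^*=1$, and Lemma~\ref{lem:R} gives
$$\hF L_V(\omega)=\sum_{j,l}R_\omega(e_j)\star R_\omega(e_l^*)\otimes\sum_ic_{ji}c_{li}^*=L_V(\omega)\otimes1 .$$
Evaluating at a frame and applying $\e\otimes\id$, we find that $L_V(\omega)(s)$ lies in $\Omega(U)\otimes1$. By \eqref{law} this value does not depend on $s$. So $L_V(\omega)\in\Omega(M)$, and its degree is $2+(\dim M-2)$.

Let $\Phi$ be $\gamma$ or $\beta_M$. It preserves products, commutes with $d$ and $\star$, and fixes $\Omega(M)$. Therefore $L_V(\Phi\omega)=\Phi L_V(\omega)=L_V(\omega)$.
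\end{proof}

\section{Concluding Remarks}

The local transformation laws of \cite{D2} can be read off from \eqref{maps} and \eqref{subst}, although none of them was needed. For example, evaluating the second identity of Proposition~\ref{pro:L} at $(s,s,e)$ and applying $\e$ to the last factor gives the local form of quantum gauge invariance found there.

Admissibility and the universality of $H$ entered only in Lemma~\ref{lem:T}(i). The proofs therefore apply to any higher-order calculus which is a graded-differential Hopf *-algebra generated by $\A$, provided the maps in $K(U)$ extend to it.

The equations of motion and the quantum $SU(2)$ example of \cite{D2} are separate computations, and we have not reconsidered them.

\end{document}
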